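\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\se}{\mathfrak{s}_e}
\newcommand{\cat}{{}^\frown}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\weight}{\operatorname{weight}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}

\title{Weak$^*$-extensible subspaces beyond the splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 46B20, 46B26. Secondary: 03E17, 03E35}

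\keywords{$w^*$-extensible subspace; splitting number; sequential compactness; Laver forcing}

\begin{document}

\begin{abstract}
Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez showed that a closed subspace $Y$ of a Banach space $X$ is $w^*$-extensible if $\dens(X/Y)<\mathfrak s$, or if every non-empty $w^*$-closed subset of the dual ball of $X/Y$ has a $G_\delta$-point. We reach the same conclusion from one strictly weaker hypothesis, which does not force that ball to be $w^*$-sequentially compact. In particular, $\mathfrak s$ can be replaced by a cardinal $\se$, and this bound is optimal. We prove it consistent that $\mathfrak s=\omega_1$ while $\se=\mathfrak c$ is arbitrarily large. In that model every subspace of $\ell_1(\omega_1)$ is $w^*$-extensible, although the dual ball of $\ell_1(\omega_1)$ is not $w^*$-sequentially compact.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real, and their subspaces are closed and linear. The letter $X$ stands for a Banach space, $B_{X^*}$ for the closed unit ball of its dual and $w^*$ for the weak$^*$ topology. Hahn--Banach extensions need not preserve $w^*$-convergence. For example, no subsequence of the coordinate functionals of~$c_0$ extends to a $w^*$-convergent sequence in~$\ell_\infty^*$. The following notion excludes this behaviour.

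\begin{defi}\label{defi:extensible}
A subspace $Y\subseteq X$ is {\em $w^*$-extensible} in~$X$ if each $w^*$-convergent sequence in $Y^*$ has a subsequence whose terms are the restrictions to~$Y$ of the terms of a $w^*$-convergent sequence in~$X^*$.
\end{defi}

Complemented subspaces are $w^*$-extensible, and so are all subspaces of $X$ when $B_{X^*}$ is $w^*$-sequentially compact; see \cite{CGP}. Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez \cite[Theorem~1.2]{MR} proved that $Y$ is $w^*$-extensible in $X$ as soon as $Z=X/Y$ satisfies one of these two conditions:
\begin{enumerate}
\item[(a)] each non-empty $w^*$-closed subset of $B_{Z^*}$ has a relative $G_\delta$-point;
\item[(b)] the density character $\dens(Z)$ is less than the splitting number~$\mathfrak s$.
\end{enumerate}
Condition (a) holds for weakly Lindel\"of determined spaces and for weak Asplund spaces. They deduced that the Grothendieck property passes to subspaces with reflexive quotient. This solved a problem from \cite{GK21} and has since been applied in~\cite{GK26}.

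The proof in \cite{MR} takes Hahn--Banach extensions and extracts a convergent subsequence. Such an argument cannot go past~$\mathfrak s$, which is the least weight of a compact space that is not sequentially compact. However, one is also allowed to correct the extensions by elements of~$Y^\perp$, and the corrections need not converge. The next cardinal measures what can be gained in this way.

\begin{defi}\label{defi:traceable}
A family $\mathcal A$ of subsets of $\N$ is {\em traceable} if there are integers $k_0<k_1<\cdots$ and a bounded sequence $(\mu_n)_{n\in\N}$ in $c_0^\perp\subseteq\ell_\infty^*$ such that
$$
\lim_{n\to\infty}\big(1_a(k_n)-\mu_n(1_a)\big)=0\quad\text{for every }a\in\mathcal A.
$$
We write $\se$ for the least cardinality of a family that is not traceable.
\end{defi}

We shall see in Lemma~\ref{lem:bounds} that $\mathfrak s\leq\se\leq\nonM$. Our main result reads as follows.

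\begin{theo}\label{theo:Main}
Let $Y\subseteq X$ be a subspace. Suppose that every non-empty $w^*$-closed set $K\subseteq B_{(X/Y)^*}$ of weight at most~$\mathfrak c$ has a non-empty closed $G_{<\mathfrak p}$-subset $F$ with one of the following properties:
\begin{enumerate}
\item[(i)] $F$ lies in a subset of $((X/Y)^*,w^*)$ homeomorphic to a cube $[0,1]^\Gamma$;
\item[(ii)] $\weight(F)<\se$.
\end{enumerate}
Then $Y$ is $w^*$-extensible in~$X$.
\end{theo}

Here a {\em $G_{<\mathfrak p}$-subset} of $K$ is an intersection of fewer than $\mathfrak p$ relatively open sets, and $\mathfrak p\geq\omega_1$ is the pseudointersection number. As usual, $\nonM$ is the least size of a non-meager set of reals. Under~(a) we can take $F$ to be a singleton, and under~(b) we can take $F=K$. So Theorem~\ref{theo:Main} contains the theorem of~\cite{MR}. It also applies to further classes of quotients:

\begin{cor}\label{cor:classes}
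A subspace $Y\subseteq X$ is $w^*$-extensible in $X$ in each of these cases:
\begin{enumerate}
\item[(i)] $X/Y$ is the $c_0$-sum or the $\ell_p$-sum, $1<p<\infty$, of an arbitrary family of spaces, each of which either satisfies {\rm (a)} or is isometric to some $\ell_1(\Gamma)$;
\item[(ii)] $|(X/Y)^*|<2^{\mathfrak p}$;
\item[(iii)] $B_{(X/Y)^*}$ is $w^*$-sequential and $2^{\mathfrak p}>\mathfrak c$ (as happens under Martin's axiom).
\end{enumerate}
\end{cor}

The $\ell_2$-sum of $\omega_1$ copies of $\ell_1(\mathfrak c)$ falls under~(i). It satisfies neither (a) nor~(b), since its dual ball contains $[-1,1]^{\mathfrak c}$. Hence the hypothesis of Theorem~\ref{theo:Main} is strictly weaker than that of \cite{MR} in every model of ZFC. The density bound that it provides is the best possible:

\begin{theo}\label{theo:optimal}
For an infinite cardinal $\kappa$ the following are equivalent:
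\begin{enumerate}
\item[(i)] $\kappa<\se$;
\item[(ii)] a subspace $Y$ of a Banach space $X$ is $w^*$-extensible whenever $\dens(X/Y)\leq\kappa$;
\item[(iii)] every subspace of $\ell_1(\kappa)$ is $w^*$-extensible in $\ell_1(\kappa)$.
\end{enumerate}
\end{theo}

Theorem~\ref{theo:optimal} translates the search for the optimal bound into a question about subsets of~$\N$. The harder part is to show that this bound can exceed~$\mathfrak s$. In fact, the gap can be arbitrarily large.

\begin{theo}\label{theo:gap}
Let $\lambda>\omega_1$ be a regular cardinal with $\lambda^\omega=\lambda$. There is a ccc forcing extension in which $\mathfrak s=\omega_1$ and $\se=\mathfrak c=\lambda$.
\end{theo}

In this model, condition (b) applies only to separable quotients, whereas Theorem~\ref{theo:Main} applies to all quotients of density less than~$\mathfrak c$. Moreover, $[-1,1]^{\omega_1}$ is not sequentially compact when $\mathfrak s=\omega_1$. Since $\se\leq\nonM=\omega_1<\mathfrak c$ in the Cohen model, we obtain:

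\begin{cor}\label{cor:independent}
The statement that every subspace of $\ell_1(\omega_1)$ is $w^*$-extensible is independent of ${\rm ZFC}+(\mathfrak s=\omega_1<\mathfrak c)$. In particular, it is consistent that there is a Banach space whose subspaces are all $w^*$-extensible and whose dual ball is not $w^*$-sequentially compact.
\end{cor}

The two properties in the last sentence were compared by Castillo, Gonz\'alez and Papini~\cite{CGP}, who showed that they agree in some classes of spaces. We know of no earlier example separating them.

Section~\ref{section:proofs} contains the proofs of Theorems~\ref{theo:Main} and~\ref{theo:optimal} and of Corollary~\ref{cor:classes}. They rest on a necessary and sufficient condition on the quotient (Lemma~\ref{lem:criterion}). We also show there that, under CH, the hypothesis of Theorem~\ref{theo:Main} is necessary for quotients with $w^*$-sequentially compact dual ball (Theorem~\ref{theo:CH}). Theorem~\ref{theo:gap} is proved in Section~\ref{section:forcing}. Our references for cardinal characteristics and for forcing are \cite{Blass} and~\cite{Kunen}.

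\section{Proof of Theorem~\ref{theo:Main} and consequences}\label{section:proofs}

For an infinite set $A\subseteq\N$, let $A^*=\beta A\setminus A$ be the space of free ultrafilters on~$A$, regarded as a clopen subset of~$\N^*$. We identify $C(\N^*)$ with $\ell_\infty/c_0$. A non-empty $G_{<\mathfrak p}$-subset of $\N^*$ always contains some~$A^*$, because fewer than $\mathfrak p$ members of a free ultrafilter have an infinite pseudointersection.

\begin{defi}\label{defi:admissible}
A Banach space $Z$ is {\em admissible} if $Y$ is $w^*$-extensible in $X$ for all Banach spaces $Y\subseteq X$ such that $X/Y$ is isomorphic to~$Z$.
\end{defi}

Avil\'es, Marciszewski and Plebanek \cite[Theorem~3.1]{AMP} proved that all twisted sums of $c_0$ and $Z$ are trivial if and only if every continuous map $\N^*\to(Z^*,w^*)$ extends continuously to~$\beta\N$. The following lemma is the local form of their result, and its proof adapts theirs.

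\begin{lem}\label{lem:criterion}
A Banach space $Z$ is admissible if and only if, for every continuous map $f:\N^*\to(Z^*,w^*)$, there are an infinite set $A\subseteq\N$ and a bounded sequence $(z_n^*)_{n\in A}$ in $Z^*$ such that
\begin{equation}\label{eq:lift}
f(u)=w^*\text{-}\lim_{n\to u}z_n^*\quad\text{for all }u\in A^*.
\end{equation}
\end{lem}

\begin{proof}
Assume the condition. Let $X/Y$ be isomorphic to~$Z$, and identify $Z^*$ with~$Y^\perp$. After subtracting limits, it is enough to consider a $w^*$-null sequence $(y_n^*)$ in~$Y^*$. Choose norm-preserving extensions $x_n^*\in X^*$. The formula $f(u)=w^*\text{-}\lim_{n\to u}x_n^*$ defines a continuous map from $\N^*$ into~$Y^\perp$. Take $A$ and $z_n^*\in Y^\perp$ as in~\eqref{eq:lift}. Then $x_n^*-z_n^*$ extends~$y_n^*$. The sequence $(x_n^*-z_n^*)_{n\in A}$ tends to $0$ along every free ultrafilter on~$A$, so it is $w^*$-null.

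Conversely, let $Z$ be admissible and let $f$ be given. Its range is $w^*$-compact, hence bounded. Consider the Banach space
$$
X=\Big\{(x,z)\in\ell_\infty\oplus_\infty Z:\ \lim_{n\to u}x(n)=f(u)(z)\text{ for all }u\in\N^*\Big\}.
$$
By Tietze's theorem, the second projection maps $X$ onto~$Z$. Its kernel is $Y=c_0\oplus\{0\}$. So, for some infinite~$A$, the coordinate functionals of $Y$ with indices in $A$ have $w^*$-convergent extensions $x_n^*\in X^*$. The limit vanishes on~$Y$, and we may subtract it and assume that $(x_n^*)_{n\in A}$ is $w^*$-null. The functionals $(x,z)\mapsto x(n)-x_n^*(x,z)$ vanish on~$Y$. They therefore induce a bounded sequence $(z_n^*)_{n\in A}$ in~$Z^*$, and this sequence satisfies~\eqref{eq:lift}.
\end{proof}

\begin{lem}\label{lem:bounds}
$\mathfrak s\leq\se\leq\nonM$.
\end{lem}

\begin{proof}
If $|\mathcal A|<\mathfrak s$, there is an infinite set $\{k_0<k_1<\cdots\}$ that is almost contained in, or almost disjoint from, each member of~$\mathcal A$. To trace~$\mathcal A$, let every $\mu_n$ be the limit along one fixed free ultrafilter on this set.

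For the second inequality, take non-meager sets $H\subseteq\prod_{n\in\N}2^n$ and $R\subseteq 2^\N$ of size $\nonM$. Put
$$
a(h,r)=\{n\in\N: h(n)=r|n\}\qquad(h\in H,\ r\in R).
$$
Suppose that this family is traced by $(k_n)$ and~$(\mu_n)$. For comeager many~$h$, every finite $0$--$1$ sequence is extended by some~$h(k_n)$. Fix such an $h\in H$. For comeager many~$r$, and hence for uncountably many $r\in R$, we have $k_n\in a(h,r)$ for infinitely many~$n$. On the other hand, the sets $a(h,r)$, $r\in R$, have pairwise finite intersections, and each $\mu_n$ vanishes on~$c_0$. Thus, for all but countably many~$r$, we have $\mu_n(1_{a(h,r)})=0$ for every~$n$. An $r$ with both properties contradicts Definition~\ref{defi:traceable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
Write $Z=X/Y$ and let $f:\N^*\to(Z^*,w^*)$ be continuous. We check the condition of Lemma~\ref{lem:criterion}. After scaling, $K=f(\N^*)$ is contained in~$B_{Z^*}$. Continuous maps between compact spaces do not raise weight, so $\weight(K)\leq\mathfrak c$. Let $F\subseteq K$ be given by the hypothesis. The non-empty $G_{<\mathfrak p}$-set $f^{-1}(F)$ contains some~$B^*$. Relabelling $B$ as~$\N$, we may assume that $f(\N^*)\subseteq F$.

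{\em Case (i).} Let $Q\subseteq Z^*$ be a copy of a cube that contains~$F$. Applying Tietze's theorem in each coordinate, we extend $f$ to a continuous map $g:\beta\N\to Q$. The set $Q$ is $w^*$-compact, hence bounded, and $z_n^*=g(n)$ satisfies~\eqref{eq:lift} with $A=\N$.

{\em Case (ii).} Define $T:Z\to C(\N^*)=\ell_\infty/c_0$ by $(Tz)(u)=f(u)(z)$. This operator factors through $C(F)$, whose density is at most $\max\{\omega,\weight(F)\}<\se$. Hence the preimage $E\subseteq\ell_\infty$ of $T(Z)$ has a dense subset $D$ with $|D|<\se$. The family of all sets $\{n:x(n)>r\}$, with $x\in D$ and $r\in\mathbb Q$, also has size less than~$\se$. So it is traced by some $(k_n)$ and~$(\mu_n)$. The closed span of the indicator functions of these sets contains~$E$, and $(\mu_n)$ is bounded. Therefore
$$
\lim_{n\to\infty}\big(x(k_n)-\mu_n(x)\big)=0\quad\text{for all }x\in E.
$$
Regard $\mu_n$ as a functional on $\ell_\infty/c_0$, and put $A=\{k_n:n\in\N\}$ and $z_{k_n}^*=T^*\mu_n$. Given $z\in Z$, choose $x\in E$ representing~$Tz$. Then $x(k)-z_k^*(z)\to0$ as $k\to\infty$ in~$A$. For $u\in A^*$ we conclude that
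$$
\lim_{k\to u}z_k^*(z)=\lim_{k\to u}x(k)=f(u)(z),
$$
which is~\eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Write $Z=X/Y$ and let $K\subseteq B_{Z^*}$ be non-empty and $w^*$-closed, with $\weight(K)\leq\mathfrak c$.

(i) If the summands are $Z_i$, $i\in I$, then $Z^*$ is the $\ell_q$-sum of the spaces $Z_i^*$ for some $1\leq q<\infty$. We construct non-empty closed $G_\delta$-subsets $K=F_1\supseteq F_2\supseteq\cdots$ of~$K$. Given $F_n$, choose $\varphi_n\in F_n$ with
$$
\|\varphi_n\|>\sup\{\|\varphi\|:\varphi\in F_n\}-1/n.
$$
Since $\varphi_n$ has countable support, there is a countable set $D_n\subseteq Z$ such that any $\varphi\in Z^*$ agreeing with $\varphi_n$ on $D_n$ satisfies $\|\varphi(i)\|\geq\|\varphi_n(i)\|$ for all~$i$. Let $F_{n+1}$ consist of those $\varphi\in F_n$ that agree with $\varphi_n$ on~$D_n$.

Put $F=\bigcap_nF_n$ and $r_i=\sup_n\|\varphi_n(i)\|$. For $\varphi\in F$ we have $\|\varphi(i)\|\geq r_i$ for all~$i$, and $\|\varphi\|\leq\|(r_i)\|_q+1/n$ for all~$n$. As $q<\infty$, this forces $\|\varphi(i)\|=r_i$ for all~$i$. In particular, only countably many $r_i$ are non-zero.

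Now run through the indices $i$ such that $r_i>0$ and $Z_i$ satisfies~(a). At each step, project the current set into~$B_{Z_i^*}$, pick a $G_\delta$-point of the image, and keep only the fibre over that point. The intersection of the resulting sets is a non-empty closed $G_\delta$-subset of~$K$. It lies in a product $\prod_{i\in I}Q_i$, where $Q_i$ is either a single point of norm~$r_i$ or a ball $r_iB_{\ell_\infty(\Gamma_i)}$. This product is bounded in~$Z^*$, so its $w^*$-topology is the product of the $w^*$-topologies. It is therefore a cube, and Theorem~\ref{theo:Main} applies.

(ii), (iii) In both cases $|K|<2^{\mathfrak p}$. For (iii), note that $K$ has a dense subset of size at most~$\mathfrak c$. Adding limits of sequences $\omega_1$ times then gives $|K|\leq\mathfrak c$. By the \v{C}ech--Posp\'{\i}\v{s}il theorem \cite[3.12.11]{Engelking}, a non-empty compact space all of whose points have character at least $\mathfrak p$ has at least $2^{\mathfrak p}$ points. So $K$ has a point of character less than~$\mathfrak p$, and we let $F$ consist of that point.
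\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:optimal}]
If $\dens(X/Y)\leq\kappa$, then $(B_{(X/Y)^*},w^*)$ has weight at most~$\kappa$. Hence (i)$\Rightarrow$(ii) is Theorem~\ref{theo:Main} with $F=K$. The implication (ii)$\Rightarrow$(iii) is clear.

Assume (iii), and let $\mathcal A$ be a family of at most $\kappa$ subsets of~$\N$. Let $E\subseteq\ell_\infty$ be the closed span of $c_0\cup\{1_a:a\in\mathcal A\}$. Take a surjective operator $Q:\ell_1(\kappa)\to E$ and put $Y=Q^{-1}(c_0)$. The functionals $y\mapsto(Qy)(n)$ form a $w^*$-null sequence in~$Y^*$. By (iii), a subsequence with indices $k_0<k_1<\cdots$ has $w^*$-convergent extensions, which we may take to be $w^*$-null. These extensions vanish on $\ker Q\subseteq Y$. So they induce a $w^*$-null sequence $(\varphi_n)$ in $E^*$ with $\varphi_n(x)=x(k_n)$ for $x\in c_0$. Let $\mu_n\in\ell_\infty^*$ be a norm-preserving extension of the functional $x\mapsto x(k_n)-\varphi_n(x)$ on~$E$. Then $(k_n)$ and $(\mu_n)$ trace~$\mathcal A$. Thus $\kappa<\se$.
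\end{proof}

Under CH we can describe all admissible spaces with $w^*$-sequentially compact dual ball. The recursion below is similar to one used in \cite[Section~4]{AMP} to count continuous maps on~$\N^*$.

\begin{theo}\label{theo:CH}
Assume {\rm CH}, and let $Z$ be a Banach space such that $B_{Z^*}$ is $w^*$-sequentially compact. Then $Z$ is admissible if and only if every non-empty $w^*$-closed subset of $B_{Z^*}$ of weight at most $\mathfrak c$ has a relative $G_\delta$-point.
\end{theo}

\begin{proof}
Sufficiency follows from Theorem~\ref{theo:Main}. For necessity we use the following fact \cite[Corollary~5.24]{SIBS}: if $\pi:L'\to L$ is a continuous surjection between metrizable compacta, then every continuous map $\N^*\to L$ has the form $\pi\circ g$ with $g:\N^*\to L'$ continuous.

Let $K\subseteq B_{Z^*}$ be non-empty and $w^*$-closed, of weight at most $\omega_1$ and without $G_\delta$-points. Embed $K$ into $[0,1]^{\omega_1}$, and let $K_\beta$ be its projection to $[0,1]^\beta$. List the infinite subsets of $\N$ as $(A_\alpha)_{\alpha<\omega_1}$. We construct a strictly increasing continuous sequence of countable ordinals~$\beta_\alpha$, and continuous maps $f_\alpha:\N^*\to K_{\beta_\alpha}$ compatible with the projections, so that $f_{\alpha+1}$ is not constant on~$A_\alpha^*$. We start with $\beta_0=0$. At limit stages the map is determined by the earlier ones.

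Given $f_\alpha$, pick $t\in f_\alpha(A_\alpha^*)$. The non-empty $G_\delta$-set $A_\alpha^*\cap f_\alpha^{-1}(t)$ contains two disjoint non-empty clopen sets $U_0$ and~$U_1$. The fibre of $K$ over $t$ is a $G_\delta$-set, so it is not a singleton. Hence, for some countable $\beta_{\alpha+1}>\beta_\alpha$, there are distinct points $t_0,t_1\in K_{\beta_{\alpha+1}}$ that project to~$t$. Lift $f_\alpha$ to a continuous map into $K_{\beta_{\alpha+1}}$, and redefine it to be $t_i$ on~$U_i$ for $i=0,1$. This gives~$f_{\alpha+1}$.

The limit map $f:\N^*\to K$ is not constant on any~$A^*$. If $Z$ were admissible, there would be a bounded sequence $(z_n^*)_{n\in A}$ satisfying~\eqref{eq:lift}. It would be $w^*$-convergent along some infinite $B\subseteq A$, and then $f$ would be constant on~$B^*$, a contradiction.
\end{proof}

\begin{rem}\label{rem:limits}
Under CH, condition (a) is therefore necessary among spaces of density at most $\mathfrak c$ with $w^*$-sequentially compact dual ball. So no ZFC theorem can provably enlarge the class given by (a) within that range. We do not know whether the assumption $2^{\mathfrak p}>\mathfrak c$ can be removed from Corollary~\ref{cor:classes}(iii).
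\end{rem}

\begin{rem}\label{rem:Grothendieck}
Every non-reflexive Grothendieck space has density at least~$\se$. Indeed, the Grothendieck property passes to $w^*$-extensible subspaces. By Theorem~\ref{theo:optimal}, all separable subspaces of a Grothendieck space of density less than $\se$ are Grothendieck, hence reflexive.
\end{rem}

\section{Proof of Theorem~\ref{theo:gap}}\label{section:forcing}

We use Laver forcing with an ultrafilter attached to each node (cf.~\cite{Blass88}), inside a matrix iteration in the sense of Blass and Shelah~\cite{BS} and Brendle and Fischer~\cite{BF}. Dow and Shelah \cite[Section~3]{DS} extend a single ultrafilter from one row of such an iteration to the next, preserving a property that they call thinness. Definition~\ref{defi:independent} below is a two-sided version of that property. A single ultrafilter would add an unsplit set, so the new point is to make the ultrafilters at different nodes disagree generically. This is done in Lemma~\ref{lem:step}.

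Let $S$ be the set of finite strictly increasing sequences in~$\N$. When we write $t\cat l$, it is understood that $l$ exceeds the entries of~$t$. An {\em ultrafilter system} is a family $\U=(\U_t)_{t\in S}$ of free ultrafilters on~$\N$. A {\em $\U$-tree with stem $s$} is a set $T\subseteq S$ of extensions of~$s$ such that:
\begin{itemize}
\item $s\in T$, and $T$ is closed under initial segments that extend~$s$;
\item $\{l:t\cat l\in T\}\in\U_t$ for every $t\in T$.
\end{itemize}
The forcing $\LL(\U)$ consists of all $\U$-trees, ordered by inclusion. For $t\in T$, the extensions of $t$ in $T$ form a condition $T_t$ with stem~$t$. The intersection of two conditions with the same stem is a condition with that stem, so $\LL(\U)$ is $\sigma$-centered. Two conditions are compatible exactly when the stem of one belongs to the other. We write $t\Vdash^*\phi$ if some condition with stem $t$ forces~$\phi$.

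By a model we mean a transitive model of ZFC. Parts (i) and (ii) of the next lemma are standard, and we include their short proofs.

\begin{lem}\label{lem:Laver}
Let $\U$ be an ultrafilter system in a model~$M$.
\begin{enumerate}
\item[(i)] In $M$, we have $t\Vdash^*\phi$ if and only if $\{l:t\cat l\Vdash^*\phi\}\in\U_t$. Exactly one of $t\Vdash^*\phi$ and $t\Vdash^*\neg\phi$ holds.
\item[(ii)] Let $\U'$ be an ultrafilter system in a model $W\supseteq M$ that extends $\U$, that is, $\U_t\subseteq\U'_t$ for all~$t$. Then $\LL(\U)\subseteq\LL(\U')$, and every maximal antichain of $\LL(\U)$ in $M$ is a maximal antichain of~$\LL(\U')$.
\item[(iii)] If $G$ is $\LL(\U)$-generic over~$M$, then $\mathcal P(\N)\cap M$ is traceable in every model containing~$M[G]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $T$ has stem $t$ and forces $\phi$, then so do the trees~$T_{t\cat l}$. Conversely, suppose that trees $T^l$ with stems $t\cat l$ force $\phi$ for all $l$ in a member of~$\U_t$. Then $\{t\}\cup\bigcup_lT^l$ is a condition forcing~$\phi$.

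The two alternatives in the second statement exclude each other, since conditions with the same stem are compatible. Call a node undecided if neither holds there. By the first statement, an undecided node $t$ has a $\U_t$-large set of undecided successors. So an undecided node is the stem of a condition made of undecided nodes. No extension of that condition decides~$\phi$, which is impossible.

(ii) The inclusion is clear, and the criterion for compatibility is the same in both posets. Fix a maximal antichain in~$M$. Working in~$M$, give rank $0$ to the stems of conditions lying below a member of the antichain. For $\gamma>0$, say that $t$ has rank at most $\gamma$ if $t\cat l$ has rank less than $\gamma$ for a $\U_t$-large set of~$l$. An unranked node would be the stem of a condition made of unranked nodes, and that condition would be incompatible with the whole antichain. Hence all nodes are ranked. In a $\U'$-tree, each node of positive rank has a successor of smaller rank. So the tree contains a node of rank~$0$, and is compatible with a member of the antichain.

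(iii) The union of the stems of the members of $G$ is a strictly increasing sequence~$g$. Fix $a\subseteq\N$ in~$M$. Any condition can be pruned so that the successors of each node $t$ lie in whichever of $a$ and $\N\setminus a$ belongs to~$\U_t$. By genericity, for all large~$n$,
$$
g(n)\in a\iff a\in\U_{g|n}.
$$
In the larger model, put $k_n=g(n)$ and let $\mu_n$ be the limit along an ultrafilter extending~$\U_{g|n}$.
\end{proof}

\begin{defi}\label{defi:independent}
A function $c:\N\to2$ is {\em independent over} a model $M$ if, for every $n\geq1$, every $\varepsilon\in2^n$ and every injection $(j,i)\mapsto k_{j,i}$ from $\N\times n$ into $\N$ that belongs to~$M$, there is $j$ such that $c(k_{j,i})=\varepsilon(i)$ for all $i<n$.
\end{defi}

There are then infinitely many such~$j$, because finitely many can be discarded. Taking $n=1$, we see that $c^{-1}(1)$ splits every infinite subset of $\N$ in~$M$. A Cohen real over $M$ is independent over~$M$. As usual, $\Fn(I,2)$ is the poset of finite partial functions from $I$ to~$2$.

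\begin{lem}\label{lem:step}
Let $M\subseteq W$ be models, let $c\in W$ be independent over~$M$, and let $\U$ be an ultrafilter system in~$M$. Let $W'$ be a generic extension of $W$ by $\Fn(\lambda,2)$, where $\lambda\in M$ is a cardinal with $\lambda\geq\mathfrak c^M$. Then in $W'$ there is an ultrafilter system $\U'$ extending $\U$ such that $c$ is independent over $M[G\cap\LL(\U)]$ whenever $G$ is $\LL(\U')$-generic over~$W'$.
\end{lem}

\begin{proof}
In this proof, a {\em name} is an $\LL(\U)$-name in $M$ for a natural number, given by a maximal antichain and a function from it into~$\N$. In $M$ there are at most $\mathfrak c$ names. The relation $\Vdash^*$ always refers to $\LL(\U)$ in~$M$.

For each $t\in S$, the formula $t\Vdash^*\dot a=\dot b$ defines an equivalence relation on names. If $t\Vdash^*\dot a=k$ for some $k\in\N$, put $[\dot a]_t=k$. Otherwise, let $[\dot a]_t$ be the pair formed by $t$ and the equivalence class of~$\dot a$. Let $I\in M$ be the set of all these pairs, regarded as disjoint from~$\N$. Note that
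$$
[\dot a]_t=[\dot b]_t\iff t\Vdash^*\dot a=\dot b.
$$
Since $|I|\leq\lambda$ in~$M$, the model $W'$ contains a function $d:I\to2$ that is $\Fn(I,2)$-generic over~$W$. Put $e=c\cup d:\N\cup I\to2$.

\smallskip
{\em Claim 1. If $(j,i)\mapsto x_{j,i}$ is an injection of $\N\times n$ into $\N\cup I$ that belongs to~$M$, and $\varepsilon\in2^n$, then there is $j$ with $e(x_{j,i})=\varepsilon(i)$ for all $i<n$.}

Passing to a subsequence in~$M$, we may assume that the set $P=\{i<n:x_{j,i}\in\N\}$ does not depend on~$j$. As $c$ is independent over~$M$, the set
$$
J=\{j:c(x_{j,i})=\varepsilon(i)\text{ for all }i\in P\}
$$
is infinite, and it belongs to~$W$. The domain of a condition in $\Fn(I,2)$ misses $\{x_{j,i}:i<n\}$ for all but finitely many~$j$. By genericity over~$W$, some $j\in J$ also satisfies $d(x_{j,i})=\varepsilon(i)$ for all $i\notin P$. This proves Claim~1.

\smallskip
For a node $t$ and a name $\dot a$, define
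$$
B(t,\dot a)=\big\{l:\ e([\dot a]_{t\cat l})=e([\dot a]_t)\big\}.
$$

{\em Claim 2. For each $t$, the members of $\U_t$ together with the sets $B(t,\dot a)$ have the finite intersection property.}

Fix $B\in\U_t$ and names $\dot a_0,\dots,\dot a_{n-1}$. We use Lemma~\ref{lem:Laver}(i) repeatedly. If $[\dot a_i]_t\in\N$, then $B(t,\dot a_i)$ contains a member of~$\U_t$. If $[\dot a_i]_t=[\dot a_{i'}]_t$, then $B(t,\dot a_i)$ and $B(t,\dot a_{i'})$ agree on a member of~$\U_t$. So, after shrinking $B$ and discarding some names, we may assume that the values $[\dot a_i]_t$ are distinct elements of~$I$. If no name remains, we are done. Otherwise, shrink $B$ again so that the values $[\dot a_i]_{t\cat l}$, $i<n$, are distinct for each $l\in B$.

For each $x\in\N\cup I$ and $i<n$, the set $\{l:[\dot a_i]_{t\cat l}=x\}$ is not in~$\U_t$. For $x\in\N$ this is because $[\dot a_i]_t\neq x$, and for $x\in I$ the set has at most one element. Hence, in~$M$, we can recursively choose $l_0<l_1<\cdots$ in $B$ so that $(j,i)\mapsto[\dot a_i]_{t\cat l_j}$ is injective. Claim~1, applied with $\varepsilon(i)=e([\dot a_i]_t)$, gives $j$ such that $l_j\in B\cap\bigcap_{i<n}B(t,\dot a_i)$. This proves Claim~2.

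\smallskip
In $W'$, let $\U'_t$ be an ultrafilter containing $\U_t$ and all the sets $B(t,\dot a)$. It is free, since $\U_t$ contains the cofinite sets. By Lemma~\ref{lem:Laver}(ii), a filter that is $\LL(\U')$-generic over $W'$ restricts to one that is $\LL(\U)$-generic over~$M$. Let $T(s,\dot a)$ be the $\U'$-tree with stem $s$ in which the successors of each node $t$ are given by $B(t,\dot a)$. Thus $e([\dot a]_t)=e([\dot a]_s)$ for all $t\in T(s,\dot a)$.

\smallskip
{\em Claim 3. The condition $T(s,\dot a)$ forces $c(\dot a)=e([\dot a]_s)$.}

By Lemma~\ref{lem:Laver}(ii), every extension of $T(s,\dot a)$ has a further extension $T$ lying below some $R\in\LL(\U)$ that decides~$\dot a$, say as~$k$. The stem $t$ of $T$ belongs to both $R$ and $T(s,\dot a)$. The condition $R_t$ shows that $[\dot a]_t=k$. Hence $c(k)=e([\dot a]_t)=e([\dot a]_s)$, which proves Claim~3.

\smallskip
Finally, any injection $\N\times n\to\N$ in $M[G\cap\LL(\U)]$ is given by a family of names $(\dot k_{j,i})\in M$ that every condition forces to be pairwise distinct. Fix such a family, a pattern $\varepsilon\in2^n$ and a condition $T\in\LL(\U')$ with stem~$s$. The map $(j,i)\mapsto[\dot k_{j,i}]_s$ is injective and belongs to~$M$. By Claim~1, there is $j$ with $e([\dot k_{j,i}]_s)=\varepsilon(i)$ for all $i<n$. By Claim~3, the condition
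$$
T\cap\bigcap_{i<n}T(s,\dot k_{j,i})
$$
forces $c(\dot k_{j,i})=\varepsilon(i)$ for all $i<n$. Since $T$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
We define finite support iterations $(\PP_{\alpha,\xi})_{\xi\leq\lambda}$, one for each $\alpha\leq\omega_1$, by simultaneous recursion on~$\xi$. The corresponding extensions are denoted by~$V_{\alpha,\xi}$. We begin with $\PP_{\alpha,0}=\Fn(\alpha\times\N,2)$, which adds Cohen reals $c_\beta$ for $\beta<\alpha$. The following will hold for every $\xi\leq\lambda$:
\begin{enumerate}
\item[(A)] $\PP_{\alpha,\xi}$ is a complete suborder of $\PP_{\alpha',\xi}$ whenever $\alpha\leq\alpha'\leq\omega_1$;
\item[(B)] $\bigcup_{\alpha<\omega_1}\PP_{\alpha,\xi}$ is dense in $\PP_{\omega_1,\xi}$, and each real of $V_{\omega_1,\xi}$ belongs to $V_{\alpha,\xi}$ for some $\alpha<\omega_1$;
\item[(C)] $c_\alpha$ is independent over $V_{\alpha,\xi}$ for every $\alpha<\omega_1$.
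\end{enumerate}
All iterands will be ccc and of size at most~$\lambda$. As $\lambda^\omega=\lambda$, each $\PP_{\alpha,\xi}$ is then ccc and forces $\mathfrak c\leq\lambda$.

\smallskip
{\em The iterands.} At an even stage $\xi$ (limit ordinals count as even), row $\alpha$ forces with $\Fn(\alpha\times\lambda,2)$. At an odd stage $\xi=\eta+1$, row $\alpha$ forces with $\LL(\U^\alpha)$. Here $\U^\alpha\in V_{\alpha,\xi}$ are ultrafilter systems, increasing with~$\alpha$, whose names we choose by recursion on~$\alpha$.

The system $\U^0$ is arbitrary. At a countable limit~$\alpha$, take any system extending the earlier ones. Given $\U^\alpha$, obtain $\U^{\alpha+1}$ from Lemma~\ref{lem:step} with $c=c_\alpha$, $M=V_{\alpha,\xi}$ and $W'=V_{\alpha+1,\xi}$. The model $W$ is the extension of $V_{\alpha+1,\eta}$ by the $\Fn(\alpha\times\lambda,2)$-part of the generic added at stage~$\eta$. Thus $M\subseteq W$, $c_\alpha\in W$, and $W'$ is an extension of $W$ by $\Fn(\{\alpha\}\times\lambda,2)$. The independence hypothesis of the lemma is (C) at~$\xi$. Finally, put $\U^{\omega_1}_t=\bigcup_{\alpha<\omega_1}\U^\alpha_t$, which is an ultrafilter in $V_{\omega_1,\xi}$ by~(B).

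\smallskip
{\em Verification of (A) and (B).} These are the usual properties of matrix iterations \cite{BS,BF}. Property (A) passes to limits of finite support iterations. It passes to a successor stage provided that the iterand of a lower row is a suborder of the iterand of a higher row, and that its maximal antichains from the lower model remain maximal antichains \cite[Lemma~13]{BF}. This is clear for the Cohen posets, and it is Lemma~\ref{lem:Laver}(ii) for the Laver posets.

For (B), each condition in the iterand of the top row belongs to the iterand of some countable row. This is evident for finite functions. For trees it follows from (B) at the current stage, because $\U^{\omega_1}_t\cap V_{\alpha,\xi}=\U^\alpha_t$. So the density assertion passes to successor stages, and it passes to limits because supports are finite. By the ccc, each real has a name involving only countably many conditions from this dense set. They all lie in one row, which gives the second assertion.

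\smallskip
{\em Verification of (C).} It holds for $\xi=0$, since $c_\alpha$ is Cohen over $V_{\alpha,0}$. Lemma~\ref{lem:step} carries it from an odd $\xi$ to $\xi+1$.

Let $\xi$ be even and work in $V_{\alpha+1,\xi}$. Fix $\varepsilon\in2^n$, a condition $q\in\Fn(\alpha\times\lambda,2)$, and a name $(\dot k_{j,i})\in V_{\alpha,\xi}$, for this poset, of an injection $\N\times n\to\N$. In $V_{\alpha,\xi}$, choose $q\geq q_0\geq q_1\geq\cdots$ such that $q_j$ forces $\dot k_{j,i}=k_{j,i}$ for all $i<n$. Then $(k_{j,i})$ is an injection in $V_{\alpha,\xi}$. By (C) at~$\xi$, some $q_j$ forces $c_\alpha(\dot k_{j,i})=\varepsilon(i)$ for all $i<n$. By density, (C) holds at $\xi+1$.

Now let $\xi$ be a limit. Fix $\varepsilon\in2^n$, a $\PP_{\alpha,\xi}$-name $(\dot k_{j,i})$ for an injection, and $p\in\PP_{\alpha+1,\xi}$. Choose $\eta<\xi$ with $p\in\PP_{\alpha+1,\eta}$, and a generic filter $G\subseteq\PP_{\alpha+1,\eta}$ containing~$p$. In $V_{\alpha,\eta}$, choose a decreasing sequence $(q_j)$ in $\PP_{\alpha,\xi}$ such that $q_j|\eta\in G\cap\PP_{\alpha,\eta}$ and $q_j$ forces $\dot k_{j,i}=k_{j,i}$ for all $i<n$. Again $(k_{j,i})$ is an injection in $V_{\alpha,\eta}$. By (C) at~$\eta$, there is $j$ with $c_\alpha(k_{j,i})=\varepsilon(i)$ for all $i<n$. Take $p'\in G$ that lies below $p$ and $q_j|\eta$ and forces these finitely many equalities. Then $p'$ followed by $q_j|[\eta,\xi)$ is an extension of $p$ forcing $c_\alpha(\dot k_{j,i})=\varepsilon(i)$ for all $i<n$. This proves (C) at~$\xi$.

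\smallskip
{\em The final model.} In $V_{\omega_1,\lambda}$ we have $\mathfrak c=\lambda$. By (B) and~(C), every infinite subset of $\N$ is split by some $c_\alpha^{-1}(1)$, so $\mathfrak s=\omega_1$. Let $\mathcal A$ be a family of fewer than $\lambda$ subsets of~$\N$. Since $\lambda$ is regular and the iteration is ccc, $\mathcal A\subseteq V_{\omega_1,\xi}$ for some odd $\xi<\lambda$. By Lemma~\ref{lem:Laver}(iii), $\mathcal A$ is traceable. Therefore $\se\geq\lambda$, and Lemma~\ref{lem:bounds} gives $\se=\lambda$.
\end{proof}

\end{document}
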